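\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kv}{{\mathcal V}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\newtheorem{sub}{}[section]

\begin{document}

\title[Bubble tree moduli spaces]{Bubble tree moduli spaces of vector bundles
on surfaces: a correction and a short construction}
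\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markushevich, Tikhomirov and Trautmann announced that stable rank-2 bundles on
a projective surface, together with their limits on trees of surfaces, have a
separated moduli space of finite type. We show that with their definitions this
is false. We then give a short and complete proof of a corrected theorem, for
every polarized surface and all Chern classes. Its boundary bundles are trivial
on the double lines and slope stable on the root. The space of limit bundles is
proper when the first Chern class has odd degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the main theorem of Markushevich, Tikhomirov and
Trautmann \cite[Theorem 7.2]{MTT}. They define two functors $\bM_n^g$ and
$\bM_n^0$, which parametrize stable rank-2 bundles on a surface $S$ and certain
limits of them on trees of surfaces. The theorem asserts that both are
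corepresented by separated algebraic spaces of finite type. Its proof is
sketched in \cite{MTT}, and we know of no complete version. As printed, the
theorem is false. We give counterexamples, correct the definitions, and prove
the corrected statement.

The model for such a theorem comes from gauge theory. If the curvature of a
sequence of instantons concentrates at a point, one recovers the lost charge by
recentring and rescaling. Repeating this gives a connection on a tree of
4-spheres attached to the manifold (Taubes \cite{Ta}, Feehan \cite{Fe}). In the
algebraic version of \cite{MTT}, one blows up a point and glues a projective
plane to the exceptional line. The bundles allowed on the components are given
by a list of six \emph{admissible} types.

Two things go wrong. First, being a limit of stable bundles is required only of
the closed fibres of a family, so infinitesimal deformations are
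unconstrained. For this reason there is a ruled surface on which no algebraic
space of finite type corepresents $\bM_n^g$ or $\bM_n^0$
(Theorem \ref{false}). Second, the list admits unstable bundles on the root
component. On $\P_2$ this can force every map from the functor to a separated
space to contract the whole moduli space of stable bundles to a point
(Theorem \ref{collapse}). The second defect is visible over smooth curves, so
no change of scheme structure removes it.

We keep the trees and the weight condition of \cite{MTT}, and replace the list
by two requirements for reducible trees:
\begin{itemize}
\item the bundle is trivial on every double line;
\item the bundle on the root comes from a $\mu$-stable bundle on $S$.
\end{itemize}
The limit condition is imposed scheme-theoretically, or else omitted. Families
have fixed determinant, and families of trees are by definition locally induced
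from the Fulton--MacPherson family, a property asserted in \cite[5.2]{MTT}.
With these changes both assertions of the theorem hold, for all polarized
surfaces and all Chern classes (Theorem \ref{main}).

The proof rests on one observation: if a bundle is trivial on the double lines,
its sections are determined by their restrictions to the root. Langton's
uniqueness argument \cite{La} then works on a tree, and the Keel--Mori theorem
gives the moduli space. We need no Serre construction, no polarizations of
trees, no Hilbert scheme of embedded trees and no analysis of threefold
singularities.

An independent argument shows that limits trivial on the double lines always
exist (Theorem \ref{complete}). This answers a question raised in the
introduction of \cite{MTT}. It implies that the space of limit bundles is
proper if $c_1$ has odd degree (Theorem \ref{proper}). If strictly
$\mu$-semistable roots occur, for instance on $\P_2$ with $c_1$ even, our space
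need not be proper. In that case we do not obtain a substitute for the
additional properness statement \cite[Theorem 7.3]{MTT}.

Several ideas come from earlier work. Comparing two families on a common model
is the plan of \cite[4.10]{MTT}. The stack of trees is due to Kim, Kresch and
Oh \cite{KKO}, and Nesterov \cite{Ne} uses it to relate Hilbert schemes of
points to the spaces of \cite{FM}. Our construction of limits imitates the
choice of centre and scale in \cite{Ta,Fe}. The closest algebraic result is due
to X.~Chen \cite{Ch}. He obtains bubbles trivial at infinity for singularities
of type $\ko\oplus\ki$ after elementary modifications, and shows that an
ordinary blowup of the given family need not suffice. Bubbling has been related
to Kirwan blowups by Freiermuth \cite{Fr} for framed bundles, and by Trautmann
\cite{Tr} for bundles on trees.

Throughout, $S$ is a smooth complex projective surface, $h$ a very ample class,
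$\kn$ a line bundle and $n$ an integer. For sheaves on $S$, ``(semi)stable''
refers to Gieseker stability. We write $M^s$ for the moduli space of stable
rank-2 bundles with determinant $\kn$ and $c_2=n$. Functors are defined on
schemes locally of finite type over $\C$. For valuative criteria we use
$R=\C[[t]]$ and $K=\C((t))$, and denote the two fibres by the subscripts $0$
and $K$. A \emph{base change} of $R$ is the adjunction of a root of $t$.

\section{Trees of surfaces}

\begin{sub}{\bf Trees.}\rm\
Let $T$ be a finite tree, ordered so that its root $\alpha$ is the least
vertex. Write $a^+$ for the set of immediate successors of $a$, and $a\wedge b$
for the infimum of two vertices.

Put $P_\alpha=S$. For $a\ne\alpha$ let $P_a$ be a projective plane with a line
$l_a$. Let $S_a$ be the blowup of $P_a$ at distinct points $x_b$, $b\in a^+$,
none of them on $l_a$. Gluing each $l_b$ to the exceptional curve over $x_b$
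gives a \emph{tree of surfaces} $S_T=\bigcup S_a$, with a contraction
$\sigma:S_T\to S$. The $l_b$ are its \emph{double lines}.
\end{sub}

\begin{sub}\label{FM}{\bf Families of trees.}\rm\
Let $S[r]^+\to S[r]$ be the flat projective family of trees over the
Fulton--MacPherson space of $r$ points \cite{FM}. A \emph{family of trees} is a
morphism $\pi:X\to Y$, together with $\sigma:X\to S$, which \'etale locally on
$Y$ is induced from some $S[r]^+\to S[r]$.

A \emph{marking} is a finite ordered set of disjoint sections in the smooth
locus of $\pi$. It is \emph{stable} if, on every non-root component of every
fibre, the number of marked points plus the number of successors is at least
two. This is an open condition. We use the following facts from \cite{FM} and
\cite[\S\S2.1--2.8]{KKO}. None of them involves vector bundles.

\begin{itemize}
\item[(F1)] The families locally induced from $S[r]$ form an algebraic stack
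with separated quasi-compact diagonal and smooth atlas $S[r]$.

\item[(F2)] The projective variety $S[r]$ is the fine moduli space of stably
$r$-marked trees. So a stably marked tree over $K$ has a unique stably marked
extension over $R$.

\item[(F3)] Let $W$ and $X$ be stably marked families over $R$, such that $X_K$
is $W_K$ with some sections forgotten. The forgetful map extends to
$p:W\to X$. It identifies the tree of $X_0$ with a subset of the tree of $W_0$
that contains $\alpha$ and is closed under $\wedge$. For $a$ in this subset, $p$
identifies the two surfaces $P_a$. Every other component of $W_0$, and every
double line, is mapped to a point or a double line.

\item[(F4)] Let $X$ be a family over $R$, and let $x,y,t$ be formal coordinates
at a smooth point of $X_0$. For $m\ge1$, the blowup of $(x,y,t^m)$ is a family of
trees, with one new plane attached at this point.
\end{itemize}
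The family in (F4) is the stable extension obtained by adding the section
$(x,y)=(t^m,0)$ to a stable marking that contains the section $(0,0)$. Indeed,
the universal family separates two colliding sections by blowing up their
intersection; compare \cite[Example 2.1.2]{KKO}.
\end{sub}

\section{Tree-like bundles}

\begin{sub}\label{def}{\bf Definition.}\rm\
A rank-2 bundle $E$ on $S_T$ with $\det E\simeq\sigma^*\kn$ is \emph{balanced}
if it is trivial on every double line. A bundle that is trivial on the
exceptional curve of a point blowup descends \cite{Sch}. Hence $E|S_a$ is the
pullback of a bundle $F_a$ on $P_a$. Put $n_a=c_2(F_a)$. We call $F_\alpha$ the
\emph{root} of $E$ and $\sum n_a$ its \emph{charge}.

A balanced bundle is \emph{minimal} if every $a\neq\alpha$ with $n_a=0$ has at
least two successors. It is \emph{(semi)stable} in the following two cases:
\begin{itemize}
\item[(i)] $T=\{\alpha\}$ and $E$ is a (semi)stable bundle on $S$;
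\item[(ii)] $T\ne\{\alpha\}$, $E$ is minimal and $F_\alpha$ is $\mu$-stable.
\end{itemize}
Finally, $E$ is \emph{special} if $T=\{\alpha\}$ and $E$ is an extension of two
line bundles with equal Hilbert polynomials. Special bundles are strictly
semistable.
\end{sub}

\begin{sub}\label{key}{\bf Lemma.}\
{\rm(a)} Let $G$ be a bundle of any rank on $S_T$, trivial on all double lines.
A section of $G$ that vanishes on $S_\alpha$ is zero.

{\rm(b)} Let $E$ be balanced and $a\ne\alpha$. Then $F_a$ is $\mu$-semistable
and $n_a\ge0$, with equality exactly when $F_a$ is trivial.
\end{sub}

\begin{proof}
(a) For $a\neq\alpha$ the bundle $G$ is trivial on $l_a$, hence on a general
line of $P_a$. A section that vanishes on $l_a$ has a zero on each such line.
So it vanishes on these lines, and therefore on $S_a$. Now use induction along
$T$.

(b) Triviality on a general line gives $\mu$-semistability. With Serre duality
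it also gives $H^0(F_a(-1))=H^2(F_a(-1))=0$. Thus $n_a=h^1(F_a(-1))$ by
Riemann--Roch. If $n_a=0$, a trivialization on $l_a$ lifts to a map
$\ko^2\to F_a$, whose determinant is a nonzero constant.
\end{proof}

\begin{sub}\label{bounded}{\bf Boundedness.}\rm\
Call a vertex $a\ne\alpha$ \emph{charged} if $n_a>0$. If $E$ is minimal, every
non-root leaf is charged, and therefore
\begin{equation}\label{meets}
T=\{\alpha\}\cup\{a\wedge b\mid a,b\text{ charged}\}.
\end{equation}
Adding the components one at a time shows that a balanced bundle has a
filtration with quotients $E|S_\alpha$ and $(E|S_a)(-l_a)$, $a\ne\alpha$. In
particular
\begin{equation}\label{chi}
\chi(E)=2\chi(\ko_S)+\tfrac12\,\kn\cdot(\kn-K_S)-\textstyle\sum_a n_a .
\end{equation}

Let $E$ be semistable of charge $n$. Bogomolov's inequality
$n_\alpha\ge\kn^2/4$ \cite[3.4.1]{HL} and Lemma \ref{key}(b) bound all the
$n_a$ and the number of charged vertices. By \eqref{meets} they bound $|T|$. So
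all the surfaces $S_T$ in question admit stable $r$-markings, for one fixed
$r$. The $F_a$ are $\mu$-semistable with bounded Chern classes, so they form
bounded families \cite[3.3.7]{HL}. By the filtration, the bundles $E$ form a
bounded family on the fibres of $S[r]^+\to S[r]$.
\end{sub}

\section{Families of tree-like bundles}

\begin{sub}\label{functor}{\bf Definition}\rm\ (Moduli functors).
A \emph{family} $(E/X/Y)$ consists of a family of trees $X\to Y$ and a rank-2
bundle $E$ on $X$ with $\det E\simeq\sigma^*\kn$ locally on $Y$. An
\emph{orientation} is a choice of such an isomorphism over all of $Y$. Two
families are \emph{equivalent} if they become isomorphic over $S\times Y$ after
a twist by a line bundle from $Y$.

Let $\bB_n^g(Y)$, respectively $\bB_n^0(Y)$, be the set of equivalence classes
of families whose closed fibres are stable, respectively semistable, of charge
$n$.
\end{sub}

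We treat existence of limits first and uniqueness second. Only uniqueness
(Theorem \ref{sep}) is needed for the main theorem.

\begin{sub}\label{adhm}{\bf Framed sheaves.}\rm\
Write $\P_2=\A^2\cup l$. A \emph{framed sheaf} is a torsion free rank-2 sheaf on
$\P_2$, locally free near $l$ and trivialized on $l$. We recall the following
from \cite[Chapters 2, 3]{Na} and \cite[\S2]{NY}.

Framed sheaves with $c_2=k>0$ have a smooth fine moduli space $M(k)$. There is a
projective morphism $u:M(k)\to U(k)$ to the affine quotient of the space of ADHM
data $(b_1,b_2,i,j)$. The closed points of $U(k)$ are the pairs consisting of a
framed bundle with $c_2=k'\le k$ and an effective cycle of degree $k-k'$ on
$\A^2$. In these terms
$u(\kg)=(\kg^{\vee\vee},[\kg^{\vee\vee}/\kg])$.

The morphism $u$ commutes with the translations and dilations of $\A^2$. A
dilation acts by $(\lambda b_1,\lambda b_2,\lambda i,\lambda j)$. So the
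coordinate ring of $U(k)$ has finitely many homogeneous generators $f_\nu$ of
degrees $d_\nu>0$. Their only common zero is the vertex $o=(\ko^2,k[0])$. The
\emph{centre}
$$\gamma=\tfrac1k(\tr b_1,\tr b_2):U(k)\to\A^2$$
commutes with translations and dilations, and $\gamma(\ko^2,k[z])=z$.

The \emph{defect} of a torsion free sheaf $\kg$ at a smooth point of a surface
is the length of $\kg^{\vee\vee}/\kg$ at that point.
\end{sub}

\begin{sub}\label{bubble}{\bf Lemma.}\
Let $X$ be a family of trees over $R$, let $\ke$ be an $R$-flat coherent sheaf
of rank $2$ on $X$, and let $p$ be a smooth point of $X_0$. Suppose that $\ke$ is
locally free on a punctured neighbourhood of $p$ in $X$, and that $\ke_0$ is
torsion free at $p$ with defect $k>0$.

After a base change there are a blowup $X'\to X$ at $p$ as in {\rm(F4)}, with
new plane $P$, and an $R$-flat coherent sheaf $\ke'$ on $X'$, equal to $\ke$ off
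$P$, such that:
\begin{itemize}
\item[(i)] $\ke'$ is locally free near the new double line and trivial on it;
\item[(ii)] $\ke'|P$ is torsion free with $c_2=k$, and all its defects are
smaller than $k$.
\end{itemize}
\end{sub}

\begin{proof}
{\bf Step 1: transfer to the plane.} Identify $\hat\ko_{X,p}=R[[x,y]]$ with the
completed local ring of $\P_{2,R}$ at the origin $p'$ of its special fibre. The
inclusion $\hat\ke_0\subset\hat\ke_0^{\vee\vee}\simeq\C[[x,y]]^2$ defines a
framed sheaf $\kg_0\subset\ko^2$ of colength $k$. We claim that $\kg_0$ extends
to some $\kg\in M(k)(R)$ with $\hat\kg\simeq\hat\ke$.

Suppose that $\kg$ and the isomorphism are given modulo $t^e$. Since $M(k)$ is
smooth, $\kg$ lifts modulo $t^{e+1}$. Its liftings form a torsor under
$\Ext^1(\kg_0,\kg_0(-1))$, and those of the completed module form a torsor under
$\Ext^1(\hat\kg_0,\hat\kg_0)$. By the local-to-global spectral sequence, the
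cokernel of the map between these groups embeds into
$$H^2(\mathcal End(\kg_0)(-1))=H^2(\ko(-1))^4=0.$$
So some lifting has completion $\hat\ke/t^{e+1}$, compatibly with the given
isomorphism. The claim follows in the limit. The sheaf $\kg$ is locally free off
$p'$, because this holds on the special fibre and on $\Spec R[[x,y]]$.

{\bf Step 2: centre and scale.} We have $u(\kg_0)=o$. On the other hand
$u(\kg_K)\ne o$, since $\kg_K$ is locally free. Translating $x,y$ by elements of
$tR$, we may assume $\gamma(u(\kg))=0$. The number
$$m=\min_\nu\ \operatorname{ord}_t f_\nu(u(\kg))/d_\nu$$
is finite and positive. After a base change it is an integer.

Let $\kg'_K$ be the image of $\kg_K$ under the dilation
$(x,y)\mapsto t^{-m}(x,y)$. The values
$f_\nu(u(\kg'_K))=t^{-md_\nu}f_\nu(u(\kg))$ lie in $R$, and one of them is a
unit. As $u$ is proper, $\kg'_K$ extends to $\kg'\in M(k)(R)$, with
$u(\kg'_0)\ne o$ and $\gamma(u(\kg'_0))=0$. If $\kg'_0$ had defect $k$ at a point
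$z$, we would have $u(\kg_0')=(\ko^2,k[z])$ and $z=0$, which is excluded. So
all its defects are smaller than $k$.

{\bf Step 3: gluing.} The blowup $\Gamma$ of $\P_{2,R}$ along $(x,y,t^m)$
resolves the dilation to a morphism $q:\Gamma\to\P_{2,R}$. This morphism is an
isomorphism over $\A^2_R$. It maps the new plane $P$ isomorphically onto the
special fibre, and the other component of $\Gamma_0$ onto $l$. Hence $q^*\kg'$
is $R$-flat, satisfies (i) and (ii), and is trivial on that other component.

On $\Gamma\smallsetminus P=\P_{2,R}\smallsetminus\{p'\}$, both $\kg$ and
$q^*\kg'$ are bundles with trivial special fibre. Let $\psi$ be the given
isomorphism of their generic fibres. Choose $e$ so that $t^e\psi$ is regular
and nonzero modulo $t$. Its reduction is a matrix of functions on
$\P_2\smallsetminus\{p'\}$, hence constant. Along $l_R$ it is $t^e$ times the
identity in the framings. So $e=0$, and $\psi$ is an isomorphism on
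$\Gamma\smallsetminus P$.

Let $X'$ be the blowup of $X$ along $(x,y,t^m)$. It agrees with $\Gamma$ over
$\Spec R[[x,y]]$. There we have the sheaf $q^*\kg'$, identified with $\ke$ off
$P$. Coherent sheaves can be glued along a flat affine morphism that is an
isomorphism over a closed subscheme \cite[Tag 05E5]{St}. So $q^*\kg'$ and
$\ke|X\smallsetminus\{p\}$ glue to the required $\ke'$.
\end{proof}

\begin{sub}\label{complete}{\bf Completeness Theorem.}\
After a base change, every semistable rank-2 bundle on $S_K$ with determinant
$\kn$ and $c_2=n$ extends to a family over $R$ whose special fibre is balanced
and minimal, has charge $n$, and has a $\mu$-semistable root.
\end{sub}

\begin{proof}
By Langton's theorem \cite[2.B.1]{HL}, the bundle extends to a flat sheaf $\ke$
on $S_R$ with $\ke_0$ semistable. Apply Lemma \ref{bubble} at its singular
points, then at the new singular points, and so on. The defects drop at each
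level, so the process ends with a bundle $E$ on a family of trees $X$. Its
special fibre is trivial on the double lines and has root $\ke_0^{\vee\vee}$,
which is $\mu$-semistable.

The line bundle $\det E\otimes\sigma^*\kn^{-1}$ is trivial on $X_K$ and on each
component of $X_0$. A generic trivialization, scaled to be regular and nonzero
modulo $t$, vanishes nowhere because $X_0$ is connected. So $E_0$ is balanced,
and its charge is $n$ by \eqref{chi}.

If $n_a=0$ for a plane created at a point of defect $k$, then the defects on this
plane add up to $k$. Each is smaller than $k$, so $a$ has at least two
successors. Thus $E_0$ is minimal.
\end{proof}

\begin{sub}\label{sep}{\bf Separatedness Theorem.}\
Let $(E/X/R)$ and $(E'/X'/R)$ be oriented families whose special fibres are
semistable of charge $n$. Assume that $E_0$ is not special. Then every oriented
isomorphism of the generic fibres extends over $R$.
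\end{sub}

\begin{proof}
Identify $X_K$ with $X'_K$, and let $\psi:E_K\to E'_K$ be the given
isomorphism, so that $\det\psi=1$. Choose stable markings of $X$ and $X'$ that
are disjoint on $X_K$. Let $W$ be the stable extension of $X_K$ with both
markings. By (F3) there are morphisms $p:W\to X$ and $p':W\to X'$, and the
bundles $p^*E$ and $p'^*E'$ are trivial on the double lines of $W_0$.

{\bf Step 1: the bundles agree on $W$.} Choose $e$ so that
$t^e\psi:p^*E\to p'^*E'$ is regular and nonzero on $W_0$. By
Lemma \ref{key}(a), applied to $\mathcal Hom(p^*E,p'^*E')|W_0$, it induces a
nonzero map of the roots $\varphi:F_\alpha\to F'_\alpha$.

Suppose that the image $J$ of $\varphi$ has rank one. Both roots are
$\mu$-semistable of the same slope, so $J$ has this slope and neither root is
$\mu$-stable. Hence $E_0$ and $E'_0$ are semistable bundles on $S$ with the same
Hilbert polynomial. Then $J$ and its saturation in $E'_0$ both have half this
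polynomial. So $J$ is saturated, and therefore invertible. The kernel of
$\varphi$ is invertible too, and $E_0$ is special, contrary to assumption.

So $\det\varphi\ne0$. Since $\det(t^e\psi)=t^{2e}$, we get $e=0$, and $\psi$ is an
isomorphism on $W$.

{\bf Step 2: the trees agree.} By (F3), the trees $T$ and $T'$ of $X_0$ and
$X'_0$ are $\wedge$-closed subsets of the tree of $W_0$. The bundle $p^*E$ is
trivial on the components outside $T$. So the charged vertices of $T$ are
exactly those of $p^*E|W_0$, and likewise for $T'$. Step 1 and \eqref{meets}
give $T=T'$.

For each $a\in T$ choose two sections of $W$ through general points of the
corresponding component of $W_0$. Their images are stable markings of $X$ and
$X'$ that agree over $K$. By (F2), the identification $X_K=X_K'$ extends to
$X\simeq X'$. Now apply Step 1 with $W=X$.
\end{proof}

\section{The coarse moduli space}

Let $\kb^g\subset\kb'\subset\kb^0$ be the stacks of oriented families of charge
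$n$ whose fibres are, respectively, stable, semistable and not special, and
semistable. Let $\km^s\subset\kb^g$ be the stack of oriented stable bundles on
$S$. Let $\overline M$ be the projective Gieseker--Maruyama moduli scheme of
semistable rank-2 sheaves with determinant $\kn$ and $c_2=n$
\cite[\S4.3]{HL}.

\begin{sub}\label{stack}{\bf Proposition.}\
The stack $\kb^0$ is algebraic and of finite type, and $\km^s$, $\kb^g$, $\kb'$
are open in it. The stack $\kb'$ has finite diagonal.
\end{sub}

\begin{proof}
Take $r$ as in \ref{bounded}. Vector bundles on the fibres of
$S[r]^+\to S[r]$ form an algebraic stack, locally of finite type and with affine
diagonal \cite[4.6.2.1]{LM}. By (F1), the oriented families on trees locally
induced from $S[r]$ therefore form an algebraic stack $\mathcal A$. It is
locally of finite type, with separated quasi-compact diagonal, and it contains
$\kb^0$ by (F2).

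The automorphism groups in $\mathcal A$ are affine. Indeed, a subgroup of finite
index maps to $\prod_{a\ne\alpha}\operatorname{Aut}P_a$, and the kernel consists
of bundle automorphisms. At a point of $\kb'$ the automorphism group is also
proper, by Theorem \ref{sep} for a constant family. So it is finite.

Next we check that the conditions of \ref{def} are open in a family $(E/X/Y)$.

\emph{Balancedness.} Let $\Sigma\subset X$ be the singular subscheme of $\pi$.
Its fibres are the disjoint unions of the double lines. A rank-2 bundle of
degree zero on a line is trivial exactly when $H^1$ of its endomorphism bundle
vanishes. Top cohomology commutes with base change, so the unbalanced locus is
the support of $R^1\pi_*(\mathcal End\,E|\Sigma)$. On its complement the charge
is locally constant by \eqref{chi}.

\emph{Slope stability of the root.} A $\mu$-stable root restricts to a stable
bundle on a general curve in $|mh|$, for a suitable $m$ \cite[7.2.8]{HL}. Take
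the curve away from the points where planes are attached. It then lies in the
nearby fibres, and the restriction of $E$ to it stays stable. Hence the nearby
roots are $\mu$-stable.

\emph{Minimality}, among balanced bundles with $\mu$-stable root. A minimal one
has finite automorphism group, as we saw. A non-minimal one is trivial on some
$S_a$, $a\neq\alpha$, with at most one successor. Consider the homotheties of
$P_a\smallsetminus l_a$ about the blown-up point, or about any point if there is
none. They fix the double lines pointwise and lift to $E$, so the automorphism
group is infinite. Since the dimension of this group is upper semicontinuous,
minimality is open.

\emph{Conditions on $S$.} Irreducibility of the tree is open, and so is
(semi)stability on $S$. The special bundles form the preimage of the locus of
sums of two line bundles in $\overline M$. This locus is closed, being the image
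of finitely many components of $\Pic S$.

Thus all four stacks are open in $\mathcal A$, and they are of finite type by
\ref{bounded}. The diagonal of $\kb'$ is proper by Theorem \ref{sep} and has
finite fibres, so it is finite.
\end{proof}

\begin{sub}{\bf Definition}\rm\ (Limit bundles).
Let $\kl^g$ and $\kl^0$ be the scheme-theoretic closures of $\km^s$ in $\kb^g$ and
$\kb^0$. Let $\bL_n^g\subset\bB_n^g$ and $\bL_n^0\subset\bB_n^0$ consist of the
families that locally come from these substacks.

These functors replace $\bM_n^g$ and $\bM_n^0$. Their points are the stable,
respectively semistable, limits of stable bundles on $S$. Since stability is
open, $\bL_n^g$ is obtained from $\bL_n^0$ by discarding the limits of strictly
semistable bundles, as in \cite[4.7]{MTT}.
\end{sub}

\begin{sub}\label{main}{\bf Theorem.}\
For all $S$, $h$, $\kn$ and $n$, the functors $\bB_n^g$, $\bB_n^0$, $\bL_n^g$,
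$\bL_n^0$ are corepresented by separated algebraic spaces $B_n^g$, $B_n^0$,
$L_n^g$, $L_n^0$ of finite type. Each contains $M^s$ as an open subspace, which is
dense in $L_n^g$ and $L_n^0$. The closed points of $B_n^g$ and $L_n^g$ correspond
bijectively to the isomorphism classes of the bundles they parametrize.
\end{sub}

\begin{proof}
A family has orientations locally on the base. Two orientations differ by a
unit, which is \'etale locally a square. So each functor has the same \'etale
sheafification as the functor of isomorphism classes of the corresponding
stack. It therefore suffices to find, for each stack, a universal morphism to an
algebraic space, with the stated properties.

Let $\kc$ be $\kb^0$ or $\kl^0$, and put $\kc'=\kc\cap\kb'$. By the Keel--Mori
theorem \cite{KM}, a stack of finite type over $\C$ with finite diagonal has a
separated coarse moduli space of finite type. The map to this space is proper,
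bijective on isomorphism classes of geometric points, and universal for maps to
algebraic spaces. Its formation commutes with passing to open subspaces. By
Proposition \ref{stack} we obtain $\kc'\to C'$. Restricting to $\kc\cap\kb^g$
proves the theorem for $\bB_n^g$ and $\bL_n^g$.

It remains to add the special bundles. The image in $\overline M$ of the sheaves
that are not locally free is closed, since $\overline M$ is a good quotient. The
preimage of its complement consists of the stable and the special bundles on
$S$. Let $\kv$ be the corresponding open substack of $\kc$. Good quotients
restrict to saturated open subschemes and to invariant closed subschemes. So we
obtain a morphism $\kv\to V$ onto a locally closed subscheme of $\overline M$,
and it is universal for maps to algebraic spaces \cite[Theorem 6.6]{Al}.

We have $\kc=\kc'\cup\kv$ and $\kc'\cap\kv=\km^s$. Gluing $C'$ and $V$ along $M^s$
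gives a space of finite type with the universal property for $\kc$. It is
separated if $M^s$ is closed in $C'\times V$. So consider a $K$-point of $M^s$
with limits in both $C'$ and $V$. After a base change, the corresponding bundle
extends in $\kc'$ because $\kc'\to C'$ is proper. It extends in $\kv$ by
Langton's theorem. The two extensions are isomorphic by Theorem \ref{sep}. Hence
both limits are the same point of $M^s$.
\end{proof}

\begin{sub}\label{proper}{\bf Theorem.}\
Suppose that every $\mu$-semistable rank-2 bundle on $S$ with determinant $\kn$
and $c_2\le n$ is $\mu$-stable, as is the case when $\kn\cdot h$ is odd. Then
$L_n^g=L_n^0$ is proper.
\end{sub}

\begin{proof}
The limits in Theorem \ref{complete} are now stable. So every $K$-point of $M^s$
has a limit in $L_n^g$ after a base change. This suffices, because $L_n^g$ is
separated and of finite type, and $M^s$ is dense in it.
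\end{proof}

\section{Counterexamples for the original functor}

\begin{sub}{\bf The original definitions.}\rm\
We need only two of the admissible types of \cite[3.2]{MTT}:
\begin{itemize}
\item[(A1)] on a plane without successors, a locally free extension
$0\to\ko\to E_a\to\ki_x\to0$, where $x\notin l_a$ is a point;
\item[(A2)] on $S_\alpha$, a locally free non-split extension
$0\to\ko\to E_\alpha\to\ki_{Z'}\otimes\sigma^*\kn\to0$, where $Z'$ is finite of
length at most $n$ and misses the double lines.
\end{itemize}
These are type (i), and type (vi) with $q=0$ and $\alpha_0^+=\emptyset$. They are
allowed for every value of the constant $q_0\ge0$, which is left unspecified
there.

A \emph{limit bundle} in \cite[4.5]{MTT} is an admissible special fibre of a
family over a smooth curve whose other fibres are stable bundles on $S$. The set
$\bM_n(Y)$ consists of the classes of flat families over $Y$ whose closed fibres
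are limit bundles. In both examples below there are no strictly semistable
bundles, so $\bM_n^g=\bM_n^0=\bM_n$.
\end{sub}

\begin{sub}\label{spur}{\bf Lemma.}\
Let $G$ be a globally generated stable rank-2 bundle on $S$, with a section $s$
whose zero scheme $Z$ is finite, reduced and nonempty. Put
$$E=G(h),\quad A=\ko(h),\quad A'=(\det G)(h),\quad \kn=\det E,\quad n=c_2(E).$$
Then the constant family $E$ has a limit bundle $E_Z$ in the sense of
\cite{MTT}, with root $A\oplus A'$ and one plane of type {\rm(A1)} at each point
of $Z$. The isomorphism class of $E_Z$ depends only on $A$, $A'$ and $Z$.
\end{sub}

\begin{proof}
Let $X$ be the blowup of $S\times\A^1$ at $Z\times\{0\}$, with exceptional
divisor $D$, so that $\operatorname{div}t=S_\alpha+D$. As a section of
$\sigma^*G(-D)$, the pullback of $s$ vanishes exactly on the proper transform
$\tilde Z$ of $Z\times\A^1$. This curve misses $S_\alpha$. Twisting the Koszul
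sequence gives
$$0\to \sigma^*A(2D)\to\sigma^*E(D)\to\ki_{\tilde Z}\otimes\sigma^*A'\to0 .$$
Let $\ke$ be the pushout along $t^2:\sigma^*A(2D)\to\sigma^*A$. Off $S_\alpha$ it
is $\sigma^*E(D)$, and off $\tilde Z$ it is an extension of line bundles. So
$\ke$ is locally free. Its fibres for $t\ne0$ are $E$. We put $E_Z=\ke|X_0$.

On each plane, $E_Z$ is of type (A1). On $S_\alpha$ the pushout is taken along the
zero map, so the root is $A\oplus A'$. Both $A$ and $A'$ are very ample. So a
general section of $A\oplus A'$ has a nonempty zero scheme $Z'$, disjoint from
$Z$, of length $A\cdot A'=n-|Z|$. Hence the root is of type (A2).

The bundle $U$ in (A1) is unique, and $x$ can be moved by translations, which fix
$l_a$ pointwise. At $z\in Z$, the gluing is an isomorphism
$U|l_a\simeq(A\oplus A')_z\otimes\ko_{l_a}$ that takes $\ko$ to $A_z$. Two such
gluings differ by a triangular matrix. Every invertible triangular matrix is
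induced by an automorphism of $(P_a,U)$ fixing $l_a$ pointwise. To see this, use
the scalars, the nilpotent endomorphism $U\to\ki_x\subset\ko\to U$, and the
homotheties about $x$, which act on $\Ext^1(\ki_x,\ko)=\Lambda^2T_x$ by a
nontrivial character. This proves the last assertion.
\end{proof}

\begin{sub}\label{false}{\bf Theorem.}\
Let $S=C\times\P_1$, where $C$ is an elliptic curve. There are $h$, $\kn$, $n$
with $M^s\neq\emptyset$ such that no algebraic space of finite type
corepresents $\bM_n^g=\bM_n^0$.
\end{sub}

\begin{proof}
Write $(a,b)$ for a class of degree $a$ on $C$ and degree $b$ on $\P_1$, and take
$h=(3,1)$. Let $G=G_C\boxtimes\ko(1)$, where $G_C$ is a stable bundle of rank 2
and degree 3 on $C$. Then $G$ is globally generated and $c_2(G)=3$. It is
$\mu$-stable, since a line subsheaf of class $(a,b)$ has $a\le1$ and $b\le1$. So
Lemma \ref{spur} applies to a general section. Here
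$$\kn=(9,4),\qquad n=18=\kn^2/4,\qquad \kn\cdot h=21,$$
and the odd degree excludes strictly semistable bundles.

For a flat family $(\ke/X/Y)$, let $\rho:X\to C\times Y$ be the projection, and
write $\ke(-3)$ for the twist by $\ko_{\P_1}(-3)$. The complex $R\rho_*\ke(-3)$
is perfect and commutes with base change. Its determinant defines a morphism
$\delta:Y\to\Pic C$, and so a natural transformation $\delta:\bM_n\to\Pic C$.

\emph{We have $\delta=0$ on every limit bundle.} By continuity it suffices to
treat a stable bundle $E'$ on $S$. Suppose that $E'$ is not $\ko(2)^2$ on a
general fibre of $\rho$. Then there is an exact sequence
$0\to Q\to E'\to\ki_\xi\otimes Q'\to0$, with $\xi$ finite and $Q-Q'=(a,b)$,
$b>0$. From
$$0=4n-\kn^2=4\length\xi-2ab$$
we get $a\ge0$. So $Q$ destabilizes $E'$, a contradiction. It follows that
$\rho_*E'(-3)=0$, and that $R^1\rho_*E'(-3)$ has finite length
$-\chi(E'(-3))=-\chi(E(-3))$. This number is zero, because $E(-3)$ is
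$\ko(-1)^2$ on every fibre. Thus $\delta(E')=0$.

Consequently, for any family in $\bM_n(Y)$, the morphism $\delta$ factors locally
through an infinitesimal neighbourhood of $0\in\Pic C$. Composition with $\delta$
gives a homomorphism
\begin{equation}\label{formal}
\C[[v]]\simeq\hat\ko_{\Pic C,\,0}\longrightarrow\Hom(\bM_n,\A^1).
\end{equation}

\emph{This homomorphism is injective.} Choose $(c_0,w)\in Z$. Deform $E_Z$ by
attaching the corresponding plane, with its bundle $U$, at $(c,w)$ instead.
Trivializing $T_S$, $A$ and $A'$ near $(c_0,w)$, we get a flat family over a
neighbourhood of $c_0$ in $C$. Use the filtration in \ref{bounded}. As
$\chi(U(-1))=-1$, the class of $R\rho_*$ in the Grothendieck group of $C$ is a
constant minus $[\ko_c]$. So $\delta(c)=\ko_C(c_0-c)$, and $\delta$ is an open
immersion. The restriction of this family to any infinitesimal neighbourhood of
$c_0$ belongs to $\bM_n$, since its only closed fibre is $E_Z$. This proves
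injectivity.

If a space $M$ of finite type corepresented $\bM_n$, then
$\Hom(\bM_n,\A^1)=H^0(M,\ko_M)$ would embed into the coordinate ring of an affine
\'etale cover of $M$. That ring has countable dimension over $\C$, whereas
$\C[[v]]$ does not. This contradicts the injectivity of \eqref{formal}.
\end{proof}

The second example uses only families over $\A^1$ whose general fibre is a stable
bundle on $S$.

\begin{sub}\label{collapse}{\bf Theorem.}\
Let $S=\P_2$, let $h$ be a line, $\kn=\ko(4)$ and $n=6$. Every natural
transformation $\Phi$ from $\bM_n^g=\bM_n^0$ to a separated algebraic space is
constant on the five-dimensional variety $M^s$.
\end{sub}

\begin{proof}
The semistable bundles here are the bundles $E=F(2)$, where $F$ is stable with
$c_1=0$ and $c_2=2$. Their jumping lines identify $M^s$, equivariantly, with the
space $PGL_3/SO_3$ of smooth conics \cite{Ba}. The bundle $G=F(1)$ is a quotient
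of $\ko^4$ by its Beilinson resolution, and $c_2(G)=3$. A general section of $G$
vanishes on a set $Z$ of three points. They are not collinear, since
$H^0(\ki_Z(1))=H^0(F)=0$.

By Lemma \ref{spur} and separatedness, $\Phi(E)=\Phi(E_Z)$. So $\Phi$ is constant
on the classes of the equivalence relation on $M^s$ generated by having such a
set $Z$ in common. This relation is $PGL_3$-invariant. The stabilizer of the
class of $E$ contains $SO_3$ and the two-dimensional torus fixing the points of
$Z$. These two groups generate $PGL_3$, because
$\mathfrak{sl}_3/\mathfrak{so}_3$ is an irreducible $\mathfrak{so}_3$-module.
So there is only one class.
\end{proof}

\begin{sub}{\bf Remark.}\rm\
If $q_0\ge2$, a twist by $\ko(-2)$ gives the same collapse for $c_1=0$, $c_2=2$,
which is the example of \cite[\S8]{MTT}.

Lemma \ref{spur} already contradicts the separatedness theorem
\cite[4.10]{MTT}. The sketch of that theorem relies on \cite[Lemma 4.11]{MTT}.
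According to that lemma, if the cokernel of an injective map of rank-2 bundles
on a smooth threefold is supported on a smooth divisor and restricts to a sheaf
of rank one there, then this restriction is invertible. A counterexample on
$\A^3$ is
$$\begin{pmatrix}t+xy&-x^2\\ y^2&t-xy\end{pmatrix}.$$
Its determinant is $t^2$. On $\{t=0\}$ its cokernel has rank one, but has a
two-dimensional fibre at the origin.
\end{sub}

\end{document}
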